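\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\NCirr}{\mathrm{NC}^{\mathrm{irr}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\J}{\mathcal{J}}

\title{Monotone-free cumulant relations\\ from the logarithmic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Celestino, Ebrahimi-Fard, Patras and Perales expressed multivariate monotone
cumulants as sums of products of free cumulants, indexed by irreducible
non-crossing partitions and weighted by Murua's coefficients. We give a short
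proof of this formula, and of its Boolean counterpart, using only the
moment-cumulant relations. Let $D$ delete one interval from the interior of a
word, weighted by its monotone cumulant, and let $E$ delete one or more
intervals, weighted by their Boolean cumulants. Then $e^D=1+E$, and Murua's
coefficients are read off, term by term, from the series of $\log(1+E)$. A change
of sign gives the free case.
\end{abstract}

\begin{quote}
{\footnotesize{\bf Keywords:} monotone, free and Boolean cumulants; non-crossing
partitions; Murua's coefficients; deletion operators.}\\
{\footnotesize{\bf MSC Classification:} 05A18; 46L53; 46L54}
\end{quote}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Free, Boolean and monotone independence each come with a family of cumulants.
Any one of these families determines the moments, hence the other two, and one
would like to have the transitions in closed form. Those between free and Boolean
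cumulants are due to Lehner \cite{Le} and to Belinschi and Nica \cite{BN}.
Arizmendi, Hasebe, Lehner and Vargas \cite{AHLV} wrote both families in terms of
monotone cumulants. They inverted these formulas for a single random variable and
left the multivariate case open.

That case was settled by Celestino, Ebrahimi-Fard, Patras and Perales
\cite{CEPP}. Their proof rests on two substantial earlier results. One, coming
from the shuffle algebra approach to cumulants \cite{EP}, identifies monotone
cumulants with the pre-Lie Magnus expansion of free cumulants. The other is a
recursion involving Bernoulli numbers for certain coefficients $\omega$ on rooted
trees, taken from Murua's work on the Baker--Campbell--Hausdorff formula
\cite{Mu}. The two are matched by an induction over partitions with marked
blocks. Celestino and Patras \cite{CP} later gave another derivation, by means of
forest formulas for iterated coproducts in the dual of an enveloping algebra. See
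also \cite{AC}, where the same coefficients relate monotone cumulants to moments
through a Hopf algebra of Schr\"oder trees.

\smallskip

The purpose of this note is to prove the theorem of \cite{CEPP}, restated as
Theorem~\ref{thm:main} below, directly from the definitions. The coefficient
$\omega$ is defined as a sum $\sum_k(-1)^{k+1}\omega_k/k$, where $\omega_k$ counts
labellings of a partition by $k$ levels. We observe that these labellings are
enumerated by the powers of a single linear operator $E$, and that $1+E$ is the
exponential of the operator $D$ that enumerates monotone partitions. The theorem
then reduces to $\log(e^z)=z$. The combinatorial input consists of two elementary
operations: splitting a partition into irreducible components, and removing the
blocks with the largest label. We use no Hopf algebra, pre-Lie identity, forest
formula or Bernoulli number, and no property of $\omega$ other than its
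definition.

Several ingredients have antecedents. That $\omega$ describes a logarithm goes
back to Murua \cite{Mu}, and the description of the Magnus expansion as a
logarithm in an enveloping algebra \cite{ChP} underlies \cite{CP}, which is the
closest work to ours. The sign symmetry between free and Boolean cumulants was
found in \cite{AHLV}. Further credits are given in Remarks~\ref{rem:operators}
and~\ref{rem:identities}. Our contribution is the direct route through the two
operators, and every fact used along it is proved here.

\smallskip

Section~\ref{sec:nc} fixes the notation for partitions and defines $\omega$.
Section~\ref{sec:del} introduces the two operators and relates $E$ to the
moment-cumulant formulas. Their powers are computed in Section~\ref{sec:iter}, and
the theorem is deduced in Section~\ref{sec:main}.

\medskip

Throughout, $\mathbb{K}$ is a field of characteristic zero, $A$ is a unital
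associative $\mathbb{K}$-algebra and $\varphi\colon A\to\mathbb{K}$ is a unital
linear map. We shall need the formal power series
\[
  F(z):=\frac{e^z-1}{z}=\sum_{k\ge0}\frac{z^k}{(k+1)!},
  \qquad
  G(z):=\frac{\log(1+z)}{z}=\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\,z^{k-1},
\]
and the two evident identities
\begin{equation}\label{series}
  G(e^z-1)\,F(z)=1,\qquad e^{-z}F(z)=F(-z).
\end{equation}

\section{Non-crossing partitions and their labellings}
\label{sec:nc}

We write $\NC(n)$ for the set of non-crossing partitions of $[n]=\{1,\dots,n\}$,
and $\mathrm{I}(n)$ for the set of those whose blocks are intervals; see
\cite{NS}. Intervals are always non-empty, and any other finite totally ordered
set is identified with some $[n]$ by the increasing bijection. The number of
blocks of $\pi$ is $|\pi|$.

For distinct blocks $V,W$ of $\pi\in\NC(n)$, write $V<W$ if $W$ is nested in $V$,
that is, if $W$ lies between two elements of $V$. Since there are no crossings,
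this holds as soon as one element of $W$ lies between two elements of $V$. In
particular, a block in which nothing is nested is an interval. The minimal blocks
for this order are called outer.

The partition $\pi$ is \emph{irreducible}, $\pi\in\NCirr(n)$, if one block
contains both $1$ and $n$. We then denote this block by $\pi_1$ and put
$\pi':=\pi\setminus\{\pi_1\}$, a possibly empty non-crossing partition of
$[n]\setminus\pi_1$. For arbitrary $\pi$, the intervals $\{\min V,\dots,\max V\}$
spanned by the outer blocks $V$ form an interval partition of $[n]$. The
restrictions of $\pi$ to these intervals are its \emph{irreducible components}. A
scalar function $c$ of non-crossing partitions is called \emph{multiplicative} if
$c(\pi)$ is the product of its values on the components of $\pi$, with
$c(\emptyset)=1$.

The Hasse diagram of the nesting order is a forest of rooted trees $t(\pi)$. Its
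factorial is determined by two rules: $\pi\mapsto t(\pi)!$ is multiplicative, and
$t(\pi)!=|\pi|\,t(\pi')!$ for irreducible $\pi$.

\begin{defi}[\cite{Mu,CEPP}]
A \emph{quasi-monotone partition of rank $k$} is a non-crossing partition $\pi$
together with a surjective labelling $\lambda\colon\pi\to[k]$ such that $V<W$
implies $\lambda(V)<\lambda(W)$. It is \emph{monotone} if $\lambda$ is bijective.
Let $\omega_k(\pi)$ be the number of such labellings of rank $k$, and
$m(\pi):=\omega_{|\pi|}(\pi)$ the number of bijective ones. For irreducible $\pi$,
Murua's coefficient of the tree $t(\pi)$ is the finite sum
\begin{equation}\label{omega}
  \omega(t(\pi)):=\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\,\omega_k(\pi).
\end{equation}
\end{defi}

We recall the classical count
\begin{equation}\label{hook}
  \frac{m(\pi)}{|\pi|!}=\frac{1}{t(\pi)!}.
\end{equation}
It holds because both sides obey the same two rules. The left-hand side is
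multiplicative, as labellings of different components can be shuffled freely. For
irreducible $\pi$ the block $\pi_1$ must have label $1$, so that $m(\pi)=m(\pi')$.

\section{Deletion operators and cumulants}
\label{sec:del}

Let $\g$ be the space of linear forms on $\bigoplus_{n\ge1}A^{\otimes n}$. We
write tensors as words, and $w$ always stands for a word $a_1\cdots a_n$ of length
$n$. Its subword indexed by $V\subseteq[n]$ is $w_V$. For $\alpha\in\g$ and a
collection $\pi$ of disjoint non-empty subsets of $[n]$, put
$\alpha_\pi(w):=\prod_{V\in\pi}\alpha(w_V)$.

The monotone \cite{HS,HS2}, free \cite{NS} and Boolean \cite{SW} cumulants
$\rho,\kappa,\beta\in\g$ of a form $\phi\in\g$ are defined by
\begin{equation}\label{mc}
  \phi(w)=\sum_{\pi\in\NC(n)}\frac{\rho_\pi(w)}{t(\pi)!}
         =\sum_{\pi\in\NC(n)}\kappa_\pi(w)
         =\sum_{\pi\in\mathrm{I}(n)}\beta_\pi(w).
\end{equation}
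In each sum the one-block partition has coefficient $1$ and the other terms
involve only shorter words. Hence the cumulants exist and are unique. The
cumulants of $(A,\varphi)$ are those of the moment form, which sends $w$ to the
value of $\varphi$ on the product of its letters. We allow $\phi$ to be arbitrary,
so that every element of $\g$ occurs as the monotone cumulant of some $\phi$.

\begin{defi}
An \emph{inner family} of $[n]$ is a non-empty set $\J$ of pairwise disjoint,
possibly adjacent, intervals contained in $\{2,\dots,n-1\}$. Let $w\setminus\J$ be
the word left after deleting from $w$ the letters in these intervals. For
$\alpha\in\g$, define linear operators $E_\alpha$ and $D_\alpha$ on $\g$ by
\[
  (E_\alpha f)(w):=\sum_{\J}f(w\setminus\J)\,\alpha_{\J}(w),
  \qquad
  (D_\alpha f)(w):=\sum_{|\J|=1}f(w\setminus\J)\,\alpha_{\J}(w),
\]
where $\J$ runs over the inner families of $[n]$.
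\end{defi}

These values involve $f$ only on words shorter than $w$, so both operators act
nilpotently on the forms on words of any bounded length. Formal power series may
therefore be evaluated at them, compatibly with products and substitution. Note
also that $D_{-\alpha}=-D_\alpha$.

\begin{lemma}\label{lem:components}
Let $\phi\in\g$ have Boolean cumulant $\beta$. Suppose that
$\phi(w)=\sum_{\pi\in\NC(n)}c(\pi)\,\alpha_\pi(w)$ for all $w$, with $\alpha\in\g$
and $c$ multiplicative. Then, for all $f\in\g$,
\begin{align}
  \beta(w)&=\sum_{\pi\in\NCirr(n)}c(\pi)\,\alpha_\pi(w),\label{comp1}\\
  \big((1+E_\beta)f\big)(w)
    &=\sum_{\pi\in\NCirr(n)}c(\pi')\,f(w_{\pi_1})\,\alpha_{\pi'}(w).\label{comp2}
\end{align}
\end{lemma}

\begin{proof}
A non-crossing partition is the same as an interval partition with an irreducible
partition of each interval. Thus the right-hand side of \eqref{comp1} satisfies
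the Boolean relation in \eqref{mc}, and equals $\beta$ by uniqueness.

In \eqref{comp2} the one-block partition contributes $f(w)$. For any other $\pi$,
the components of $\pi'$ occupy intervals of $\{2,\dots,n-1\}$, since no block of
$\pi'$ crosses $\pi_1$. So $\pi$ is the same as an inner family $\J$ with an
irreducible partition of each of its intervals, $\pi_1$ being the complement of
$\bigcup\J$. By \eqref{comp1}, the terms with a given $\J$ add up to
$f(w\setminus\J)\,\beta_{\J}(w)$.
\end{proof}

\begin{rem}\label{rem:operators}
The argument for \eqref{comp1} is standard; see \cite{Le,AHLV} and
\cite[Prop.~8.6]{CENPW}. Up to sign, $D_\alpha$ is left multiplication by $\alpha$
for the pre-Lie product of \cite{CEPP}, and $E_\alpha$ is a sum of the symmetric
brace operations described in \cite[Sect.~3]{CP}. These interpretations play no
part in the proofs.
\end{rem}

\section{Iterated deletions and quasi-monotone partitions}
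\label{sec:iter}

A labelled partition records a sequence of deletions, the blocks with the largest
label being deleted first.

\begin{prop}\label{prop:powers}
For $\alpha,f\in\g$ and $k\ge0$,
\begin{align}
  (E_\alpha^kf)(w)&=\sum_{\pi\in\NCirr(n)}
     \omega_{k+1}(\pi)\,f(w_{\pi_1})\,\alpha_{\pi'}(w),\label{powE}\\
  (D_\alpha^kf)(w)&=\sum_{\substack{\pi\in\NCirr(n)\\ |\pi|=k+1}}
     m(\pi)\,f(w_{\pi_1})\,\alpha_{\pi'}(w).\label{powD}
\end{align}
\end{prop}

\begin{proof}
The right-hand side of \eqref{powE} is a sum over the irreducible quasi-monotone
partitions of rank $k+1$. For $k=0$ there is only the one-block partition, which
gives $f(w)$.

Let $k\ge1$. The block $\pi_1$ has label $1$, and nothing is nested in a block
with label $k+1$. Hence the blocks with label $k+1$ form an inner family $\J$. The
others form an irreducible quasi-monotone partition of rank $k$ of
$[n]\setminus\bigcup\J$. Conversely, take any inner family $\J$ and any such
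partition of its complement, and add the intervals of $\J$ as blocks with label
$k+1$. An interval crosses no block and has no block nested in it, so the result
is an irreducible quasi-monotone partition of rank $k+1$. By induction, the
right-hand side of \eqref{powE} is therefore
\[
  \sum_{\J}(E_\alpha^{k-1}f)(w\setminus\J)\,\alpha_{\J}(w)=(E_\alpha^kf)(w).
\]
Requiring $|\J|=1$ at each step selects the bijective labellings and gives
\eqref{powD}.
\end{proof}

\begin{cor}\label{cor:identities}
Let $\rho,\kappa,\beta$ be the cumulants of $\phi\in\g$. Then
\[
  \text{\rm(a)}\ \ e^{D_\rho}=1+E_\beta,\qquad
  \text{\rm(b)}\ \ \beta=F(D_\rho)\rho,\qquad
  \text{\rm(c)}\ \ \beta=(1+E_\beta)\kappa .
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:components} with $c(\pi)=1/t(\pi)!$ and $\alpha=\rho$. If
$\pi$ is irreducible with $k+1$ blocks, \eqref{hook} gives $m(\pi)/k!=c(\pi')$ and
$m(\pi)/(k+1)!=c(\pi)$. Dividing \eqref{powD} by $k!$ and summing over $k$ thus
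yields the right-hand side of \eqref{comp2}, which proves (a). Dividing by
$(k+1)!$ instead, with $f=\rho$, yields that of \eqref{comp1}, which proves (b).

For (c), apply the lemma with $c=1$ and $\alpha=f=\kappa$. The right-hand sides of
\eqref{comp1} and \eqref{comp2} then coincide.
\end{proof}

\begin{rem}\label{rem:identities}
Removing the last block of a monotone partition is an idea of Hasebe and Saigo
\cite{HS}, and \eqref{powD} appears in \cite[Sect.~4]{CEPP}. Identities (b) and
(c) are operator forms of formulas in \cite{AHLV} and \cite{BN}; compare
\cite{EP}. Identity (a) is an instance of the description of formal flows in a
pre-Lie algebra \cite{AG,ChP}. It is the combination of (a) with \eqref{powE} that
replaces Murua's recursion and the forest formulas.
\end{rem}

\section{Monotone cumulants in terms of free and Boolean cumulants}
\label{sec:main}

Before the general statement, let us look at a word $w=a_1a_2a_3a_4$. We have
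\begin{align*}
  (E_\beta\beta)(w)&=\beta(a_1a_3a_4)\beta(a_2)+\beta(a_1a_2a_4)\beta(a_3)
      +\beta(a_1a_4)\beta(a_2a_3)\\
      &\quad+\beta(a_1a_4)\beta(a_2)\beta(a_3),\\
  (E_\beta^2\beta)(w)&=2\,\beta(a_1a_4)\beta(a_2)\beta(a_3),
\end{align*}
and higher powers vanish on $w$. In
$G(E_\beta)\beta=\beta-\frac12E_\beta\beta+\frac13E_\beta^2\beta-\cdots$, each
two-block partition receives the coefficient $-\frac12$, and the three-block
partition receives $-\frac12+\frac23=\frac16$. These are the values of $\omega$ on
the corresponding trees.

\begin{theo}[\cite{CEPP}]\label{thm:main}
Let $\rho,\kappa,\beta$ be the monotone, free and Boolean cumulants of
$(A,\varphi)$, or more generally of any $\phi\in\g$. For all $n\ge1$ and
$w=a_1\cdots a_n$,
\begin{align}
  \rho(w)&=\sum_{\pi\in\NCirr(n)}\omega(t(\pi))\prod_{V\in\pi}\beta(w_V),
     \label{boolean}\\
  \rho(w)&=\sum_{\pi\in\NCirr(n)}(-1)^{|\pi|-1}\,\omega(t(\pi))
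     \prod_{V\in\pi}\kappa(w_V).\label{free}
\end{align}
\end{theo}

\begin{proof}
Write $D=D_\rho$. By \eqref{series} and Corollary~\ref{cor:identities}\,(a),\,(b),
\[
  \rho=G(e^D-1)\,F(D)\rho=G(E_\beta)\beta
      =\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\,E_\beta^{k-1}\beta .
\]
By \eqref{powE}, $(E_\beta^{k-1}\beta)(w)=\sum_{\pi\in\NCirr(n)}
\omega_k(\pi)\,\beta_\pi(w)$. In view of the definition \eqref{omega}, this is
\eqref{boolean}.

Next, Corollary~\ref{cor:identities} and \eqref{series} give
$\kappa=e^{-D}\beta=e^{-D}F(D)\rho=F(-D)\rho$, that is,
\[
  -\kappa=F(D_{-\rho})(-\rho).
\]
By (b), the form whose monotone cumulant is $-\rho$ therefore has Boolean cumulant
$-\kappa$. Formula \eqref{boolean} for that form reads
\[
  -\rho(w)=\sum_{\pi\in\NCirr(n)}\omega(t(\pi))\,(-1)^{|\pi|}\kappa_\pi(w),
\]
which is \eqref{free}.
\end{proof}

\end{document}
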